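\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Bm}{B^{\rm mon}}

\begin{document}

\title[Log minimality in arbitrary dimension]{On log minimality of weak K-moduli compactifications in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

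\begin{abstract}
We prove that the normalization of a projective weak K-moduli compactification of Calabi-Yau varieties, of any dimension, is log minimal as soon as it is log canonical. The boundary is read off from the monodromy of periods, and the degenerate fibers are only assumed to be semi-log-canonical.

For abelian and hyperK\"ahler varieties, log canonicity is automatic and the normalization is semitoric, as conjectured by Odaka. An appendix shows, by a moduli space of Calabi-Yau sevenfolds, that log canonicity and nefness can both fail in general.
\end{abstract}

\maketitle

\section{Introduction}

A moduli space of smooth polarized K-trivial varieties is rarely proper, and a one-parameter family in it usually has many semi-log-canonical (slc) K-trivial limits. A {\it weak K-moduli} compactification, in the terminology of Odaka \cite{Od21}, is a proper moduli space obtained by choosing such limits consistently. It is not unique, and one would like to know what all the choices have in common.

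Odaka's answer is {\it log minimality}. He shows in \cite[Theorem 3.2]{Od21} that the log canonical divisor of the normalization is nef, provided that
\begin{enumerate}
\item the normalization is projective and klt, and is log canonical (lc) with its boundary;
\item over each lc center, the family has a locally trivial birational modification with simple normal crossing (snc) K-trivial fibers;
\item these fibers are surfaces, or good degenerations of irreducible holomorphic symplectic manifolds.
\end{enumerate}
The sequel \cite[Corollary 3.2]{Od22} deduces that, for moduli spaces of orthogonal or unitary type, the normalization is semitoric in the sense of Looijenga \cite{Loo}. It still assumes log canonicity, and the existence of variations of mixed Hodge structure on the lc centers. For K3 surfaces with a recognizable divisor, semitoricity is a theorem of Alexeev-Engel \cite{AE}. On the Hodge theoretic side, Green-Griffiths-Robles \cite{GGR} prove nefness for snc pairs whose logarithmic period map is everywhere immersive. See also \cite{CGT} for the minimal model program on bases of abelian schemes, and \cite{BFMT} for the ample model of the Hodge line bundle.

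We remove (2), (3) and the klt assumption. For a prime divisor $P$ of the normalized compactification, let $m_P\in\Z_{>0}\cup\{\infty\}$ be the order of the monodromy of the period map around $P$, and put $\Bm:=\sum_P(1-1/m_P)P$. The branch divisor of the moduli stack plus the reduced divisor of singular fibers is always at least $\Bm$.

\begin{Thm}[Log minimality - see Theorem \ref{log.min} and Corollary \ref{main.cor}]\label{intro.1}
Let $S$ be the normalization of a projective weak K-moduli compactification of K-trivial varieties of arbitrary dimension, and let $B\ge\Bm$ be a boundary with $K_S+B$ $\Q$-Cartier. If $(S,B)$ is log canonical, then $K_S+B$ is nef and big. In any case, the log canonical modification of $(S,B)$ is log minimal.
\end{Thm}

We allow Artin stacks with good moduli spaces, and also Calabi-Yau pairs. In the classical cases, the remaining assumptions can be dropped too.

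\begin{Thm}[Semitoricity - see Theorem \ref{semitoric}]\label{intro.2}
Let $S$ be the normalization of any weak K-moduli compactification, possibly an Artin one, of polarized abelian varieties or irreducible holomorphic symplectic manifolds. Then $S$ is dominated by a toroidal compactification and dominates the Satake-Baily-Borel compactification. With its natural boundary it is log canonical, and its log canonical divisor is semiample.
\end{Thm}

This confirms \cite[Conjecture 4.1]{Od22}; see Remark \ref{conj.rem} for the terminology and for Enriques manifolds. One might hope that log minimality is unconditional for all Calabi-Yau varieties. This is false.

\begin{Thm}[Sharpness - see Appendix \ref{Appendix}]\label{intro.3}
There is a component of the moduli space of smooth polarized Calabi-Yau sevenfolds which is birational to a smooth projective weak K-moduli $S$, in the sense of Definition \ref{setup}, such that $K_S+\Bm$ is not nef. Also, Theorem \ref{intro.1} can fail if one coefficient of $\Bm$ is decreased by an arbitrarily small amount.
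\end{Thm}

As in \cite{Od21}, we use the cone theorem of Svaldi and Fujino \cite{Sva,Fjn} to reduce Theorem \ref{intro.1} to the isotriviality of certain families over $\A^1$. The difference is that we never use the cohomology of the singular fibers, which need not form a local system. We use the limit mixed Hodge structure of the nearby fibers instead. There are two main steps. The first is a local Torelli theorem for arbitrary slc limits (Theorem \ref{torelli}). It takes to the boundary an idea of Kawamata \cite{Kaw} and Ambro \cite{Amb}, who obtain vector fields from constant periods of general fibers. The second shows that the limit mixed Hodge structure, suitably normalized, is constant along any affine line in an open stratum of a dlt pair (Proposition \ref{lines}). It relies on Braun's theorem \cite{Bra} on klt singularities.

We fix the setup in \S\ref{prep.sec}, and prove Theorems \ref{intro.1} and \ref{intro.2} in \S\ref{min.sec} and \S\ref{tor.sec}. We do not discuss the existence of weak K-moduli in general. We work over $\C$, and boundaries are $\Q$-divisors with coefficients in $[0,1]$.

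\section{Preparation - Setup and monodromy boundary}\label{prep.sec}

A {\it Calabi-Yau family} over a normal base $T$ is a proper locally stable morphism $(X,D)\to T$, in the sense of \cite{Kol}, with connected projective fibers of dimension $n$ and $K_{X/T}+D\sim_{\Q,T}0$. Here $X$ may be an algebraic space, and $D=0$ is the main case. The fibers are slc. If $T$ is smooth, local stability is equivalent to the condition that $(X,D+X_E)$ is slc for every snc divisor $E\subset T$ \cite[Corollary 4.55]{Kol}.

\begin{Def}\label{setup}
A {\it normal weak K-moduli} consists of a normal integral algebraic stack $\cS$ of finite type with affine diagonal, a good moduli space $\cS\to S$ with $S$ proper, and a Calabi-Yau family $\pi\colon(\X,\mathcal D)\to\cS$, such that:
\begin{enumerate}
\item over a dense open subset $S^o\subset S$, the stack $\cS$ is Deligne-Mumford and $\pi$ is projective with klt fibers;
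\item (effectivity) the $\C$-points of $\cS$ whose fibers are isomorphic to any given pair have at most countable image in $S$.
\end{enumerate}
\end{Def}

This includes the normalizations of the compactifications in \cite[Definition 2.1]{Od21} and \cite[\S4]{Od22}. We fix such data until the end of \S\ref{tor.sec}.

We first recall a fact on cyclic covers. Let $(X,D)$ be klt and let $\sigma$ be a rational $m$-canonical form with divisor $-mD$. Let $\rho\colon Z\to X$ be an equivariant resolution of the (possibly disconnected) $\mu_m$-cover on which $\sigma=\eta^{\otimes m}$, and let $\chi$ be the character by which $\mu_m$ acts on $\eta$. Then
\begin{equation}\label{eigen}
(\rho_*\OO_Z(K_Z))_\chi=\OO_X\cdot\eta .
\end{equation}
Indeed, a rational $\chi$-eigenform is $h\eta$ with $h\in\C(X)$. It is regular if and only if ${\rm ord}_F(h)+A(F)>0$ for all divisors $F$ over $X$, where $A$ is the log discrepancy. We have $A(F)>0$ always, and $A(F)\le1$ for divisors on $X$.

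Choose $m$ such that $m\mathcal D$ is integral and $m(K_{\X/\cS}+\mathcal D)\sim\pi^*\lambda$ for a line bundle $\lambda$ on $\cS$. Let $\mathcal G$ be the gerbe of $m$-th roots of $\lambda$ over $\cS\times_SS^o$. The cyclic covers of the fibers form a family over $\mathcal G$, and we take its functorial resolution. After shrinking $S^o$, we may assume that $S^o$ is a smooth quasi-projective variety, that $\mathcal G\to S^o$ is a gerbe with finite stabilizer $G$, and that the resolved family is smooth over $\mathcal G$. Its $n$-th cohomology is a polarizable variation of Hodge structure $\HH$. By \eqref{eigen}, $F^n\HH_\chi$ is a line bundle, generated by an $m$-th root $\omega$ of a local generator of $\lambda$. The position of $\C\omega$ in a flat trivialization of $\HH$ is the {\it period map} $\wp$. It is a multivalued holomorphic map from $S^o$ to a projective space.

\begin{Def}[Monodromy boundary]
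Let $Y\dashrightarrow S$ be a dominant rational map with $Y$ normal. For a prime divisor $P\subset Y$, let $m_P$ be the least number of turns around a general point of $P$ after which a branch of $\wp$ returns to itself, or $\infty$ if there is none. We put
$$\Bm_Y:=\sum_P\Bigl(1-\frac1{m_P}\Bigr)P,\qquad \Bm:=\Bm_S.$$
\end{Def}

\begin{Lem}\label{V.lem}
There are an integer $r>0$ and a polarizable $\Z$-variation of Hodge structure $\V$ on $S^o$ with the following properties.
\begin{enumerate}
\item On $\mathcal G$, $\V_\Q$ is a direct summand of $\HH_\Q^{\otimes r}$. It contains $\omega^{\otimes r}$, and $\V_\C$ is preserved by the projector $\epsilon$ onto $\HH_\chi^{\otimes r}$.
\item For all $Y$ and $P$ as above, $m_P$ is the order of the local monodromy of $\V$ around $P$.
\end{enumerate}
\end{Lem}

\begin{proof}
Choose $r$ such that $\zeta^r=1$ for every root of unity $\zeta$ of degree at most ${\rm rank}\,\HH$ over $\Q$. Then $G$ fixes $\omega^{\otimes r}$, and $(\HH^{\otimes r})^G$ descends to $S^o$. Let $V'$ be its fiber at a base point. Let $V_0\subset V'_\C$ be spanned by the values of $\omega^{\otimes r}$ near that point. By analytic continuation, $\pi_1(S^o)$ preserves $V_0$. Let $K$ be the kernel of its action on $V_0$. As $K$ is normal, $(V')^K$ is a sum of isotypic components of the semisimple monodromy representation. So it defines a subvariation $\V$ \cite[1.13]{Del}. Since $\epsilon$ commutes with $G$ and with monodromy, (1) holds.

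Elements of $K$ fix the germ of $\wp$. Conversely, suppose that a power of a local monodromy fixes this germ. It is quasi-unipotent on $\HH$, so it multiplies $\omega$ by a constant root of unity of degree at most ${\rm rank}\,\HH$. Hence it lies in $K$, which proves (2).
\end{proof}

We use the same letter $\V$ for its pullbacks. Recall that on a smooth variety a polarized variation extends across any closed subset around which its monodromy is trivial \cite[(4.11)]{Sch}.

\begin{Def}\label{test}
A {\it test surface} consists of a smooth algebraic surface $T$, a regular function $t$ whose divisor is a smooth irreducible curve $C$, and a morphism $g\colon T\to S$ with $g(T\setminus C)\subset S^o$, such that $\V$ has unipotent monodromy $e^N$ around $C$.

Near $C$, the local system $\exp(-\frac{\log t}{2\pi\sqrt{-1}}N)\V_\C\subset\V\otimes\OO$ extends across $C$ and generates Deligne's canonical extension. Its restriction to $C$ is denoted by $\psi_t\V$. The Hodge filtration extends by subbundles \cite{Sch}. We call the test surface {\it stationary} if the resulting filtration of $\psi_t\V\otimes\OO_C$ is flat.
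\end{Def}

This property depends on the choice of $t$. It is preserved by shrinking $T$, by \'etale base change, and by taking roots of $t$.

We construct test surfaces as follows. Let $R$ be an integral algebraic space of finite type, $R^o\subset R$ a dense open subset, $A\subset R$ an irreducible curve, and $u\ne0$ a regular function vanishing on $A$. Then
\begin{itemize}
\item[$(*)$] there is a morphism $T\to R$, with $T,t,C$ as above, such that $C$ dominates $A$, $T\setminus C$ maps to $R^o$, and $u=t^e$ on $T$, where $e>0$ is as divisible as we like.
\end{itemize}
Indeed, in an affine \'etale chart, take a surface containing a curve over $A$ and meeting $R^o\setminus(u=0)$. Normalize it, shrink it around a curve over $A$, and adjoin roots of a unit and of a local equation of that curve.

\section{Log minimality of weak K-moduli}\label{min.sec}

\subsection{Statements}

\begin{Thm}[Log minimality]\label{log.min}
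Let $(Y,B)$ be a projective lc pair and $\mu\colon Y\to S$ a surjective morphism, with $B\ge\Bm_Y$.
\begin{enumerate}
\item If $K_Y+B$ is nef over $S$, then it is nef.
\item If $\mu$ is generically finite, then $K_Y+B$ is big.
\end{enumerate}
\end{Thm}

\begin{Cor}\label{main.cor}
Suppose that $S$ is projective. Let $B\ge\Bm$ be a boundary such that $K_S+B$ is $\Q$-Cartier. Then the lc modification $(Y,B_Y)$ of $(S,B)$ has nef and big $K_Y+B_Y$. Moreover, $(K_S+B)\cdot A\ge0$ for every curve $A$ not contained in the non-lc locus. In particular, if $(S,B)$ is lc, then it is a log minimal model.
\end{Cor}

\begin{proof}
By \cite{OX} there is a projective birational morphism $\mu\colon Y\to S$ such that $(Y,B_Y)$ is lc and $K_Y+B_Y$ is $\mu$-ample. Here $B_Y$ is $\mu_*^{-1}B$ plus the reduced exceptional divisor, so $B_Y\ge\Bm_Y$ and Theorem \ref{log.min} applies. By the negativity lemma, $\mu^*(K_S+B)-(K_Y+B_Y)$ is effective. It is exceptional, and $\mu$ is an isomorphism over the lc locus. The assertion on curves follows.
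\end{proof}

\begin{Rem}
The cone theorem requires the absence of affine lines in the open stratum as well as in the lc centers. We therefore read the local triviality assumption of \cite[Theorem 3.2]{Od21} as including the open stratum; a general pencil of quartic surfaces shows that some such condition is needed. Then $\wp$ is locally single-valued there, so the boundary in that theorem is at least $\Bm$. Thus it is a special case of Corollary \ref{main.cor}.
\end{Rem}

\begin{Rem}
Log abundance has been announced in the preprint \cite{OAI}. Granting it, the nef divisors above are semiample. The morphism to the lc model in \cite[Corollary 3.5]{Od21} then exists without the assumptions that the pair is dlt and $\dim S\le4$. Nothing below depends on \cite{OAI}.
\end{Rem}

\subsection{Isotriviality from limit mixed Hodge structures}

The following takes the place of \cite[Theorem 3.6]{Od21}.

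\begin{Thm}[Local Torelli at the boundary]\label{torelli}
For a stationary test surface, $g(C)$ is a point.
\end{Thm}

\begin{proof}
A good moduli space morphism satisfies the existence part of the valuative criterion after a finite extension of the fraction field \cite[Theorem A.8]{AHH}. Apply this to the local ring of $T$ along $C$. After the base changes mentioned below Definition \ref{test}, we may assume that $g$ lifts to $\cS$. We obtain a Calabi-Yau family $(X,D)\to T$. Write $(X_0,D_0)$ for its restriction to $C$. Then $X$ is normal, $X_0$ is reduced, $(X,D+X_0)$ is lc, and $(X,D)$ is klt. We will construct a vector field on $X_0$ which trivializes $(X_0,D_0)\to C$ locally.

We may also assume that $T$ is affine with \'etale coordinates $(s,t)$, that $\lambda$ has a generator on $T$, and that $\HH$ has unipotent monodromy around $C$. Extend the family of resolved cyclic covers from $T\setminus C$ to a projective morphism $f\colon Z\to T$, equivariantly for $\mu_m$. By Chow's lemma and equivariant resolution, we can arrange that $Z$ is smooth, that there is a morphism $\rho\colon Z\to X$, and that the support $E$ of $Z_0:={\rm div}(t)$ is snc. After shrinking $T$, all strata of $E$ are smooth over $C$. We regard $Z$ as a scheme over $\A^1$ via $t$.

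\smallskip\noindent{\it Step 1: lifting the volume form.}
We use Steenbrink's theorem \cite{Ste}, in the form of \cite[\S7]{IKN}. The sheaf $R^nf_*\Omega^\bullet_{Z/T}(\log E)$ is the canonical extension of $\HH$, and its Hodge filtration has the locally free graded pieces $R^{n-p}f_*\Omega^p_{Z/T}(\log E)$. Since $(X,D+X_0)$ is lc, $\omega$ is a section of $\Omega^n_{Z/T}(\log E)$. Consider the exact sequence of vector bundles
\begin{equation}\label{seq}
0\to\Omega^{n-1}_{Z/T}(\log E)\xrightarrow{ds\wedge}\Omega^n_{Z/\A^1}(\log E)\to\Omega^n_{Z/T}(\log E)\to0 .
\end{equation}
Its connecting map $\delta\colon F^n\to F^{n-1}/F^n$ is, up to sign, induced by the Gauss-Manin derivative $\nabla_{\partial/\partial s}$.

Let $\mathcal L$ be the $\chi$-part of $F^n$, a line subbundle containing $\omega$. By Lemma \ref{V.lem}, $\mathcal L^{\otimes r}$ is the image of the extended bundle $F^{nr}\V$ under the flat projector $\epsilon$. So stationarity implies that $\mathcal L^{\otimes r}|_C$, and hence $\mathcal L|_C$, is flat. Therefore $\delta(\omega)$ is divisible by $t$ in $R^1f_*\Omega^{n-1}_{Z/T}(\log E)$. Its restriction to the scheme $Z_0$ thus vanishes. Restricting \eqref{seq} to $Z_0$, we see that $\omega|_{Z_0}$ lifts to
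$$\Theta\in H^0\bigl(Z_0,\Omega^n_{Z/\A^1}(\log E)|_{Z_0}\bigr).$$
We replace $\Theta$ by its $\chi$-component, which is still a lift.

\smallskip\noindent{\it Step 2: a vector field on $X_0$.}
Put $\eta:=dt\wedge ds\wedge\omega$. Wedging with $dt=t\cdot dt/t$ identifies $\Omega^{n+1}_{Z/\A^1}(\log E)$ with $\OO_Z(K_Z+E-Z_0)\subset\OO_Z(K_Z)$. So for a local function $h$ on $X$, the form $dt\wedge dh\wedge\Theta$ defines a $\chi$-eigensection of $\rho_*(\OO_Z(K_Z)|_{Z_0})$. By Grauert-Riemenschneider vanishing, $R^1\rho_*\OO_Z(K_Z)=0$. Together with \eqref{eigen}, this gives
$$\bigl(\rho_*(\OO_Z(K_Z)|_{Z_0})\bigr)_\chi=(\OO_X/t\OO_X)\cdot\eta .$$
We can therefore define $\xi(h)\in\OO_{X_0}$ by
$$dt\wedge dh\wedge\Theta=\xi(h)\,\eta .$$
This is a derivation with $\xi(t)=0$ and $\xi(s)=1$. Hence $\xi$ is a vector field on all of $X_0$ which lifts $\partial/\partial s$.

\smallskip\noindent{\it Step 3: $\xi$ is tangent to $D_0$.}
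Let $P$ be a component of $D_0$, with coefficient $d>0$. The space $X_0$ is smooth at the generic point of $P$; let $x$ be a local equation of $P$ there. Take a component $E_1$ of $E$ dominating the component of $X_0$ through $P$. Take a prime divisor $Q\subset E_1$ dominating $P$, with ramification index $e$. The map $\rho$ is \'etale at the generic point of $E_1$, and $\Omega^1_{Z/\A^1}(\log E)|_{E_1}=\Omega^1_{E_1}(\log(E-E_1))$. Thus on $E_1$ the form
$$\frac{dx}x\wedge\Theta=\frac{\xi(x)}x\,ds\wedge\omega$$
has at most a simple pole along $Q$. The order of $ds\wedge\omega$ along $Q$ is $e(1-d)-1$. Hence ${\rm ord}_P(\xi(x)/x)\ge d-1>-1$. This order is an integer or $+\infty$, so it is nonnegative, and $\xi$ preserves $P$.

\smallskip
A holomorphic vector field on a complex space has a local flow \cite{Kau}. As $X_0\to C$ is proper, the flow of $\xi$ identifies nearby fibers of $(X_0,D_0)\to C$. By GAGA all these fibers are isomorphic pairs. By effectivity $g(C)$ is countable, so it is a point.
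\end{proof}

\subsection{Affine lines in the strata}

In this subsection, $(Y,B)$ is a projective $\Q$-factorial dlt pair and $\mu\colon Y\to S$ is surjective. We assume:
\begin{itemize}
\item $m_P=1$ for all $P\not\subset\lfloor B\rfloor$, so that $\V$ extends to $Y^*:=Y^{\rm reg}\setminus\lfloor B\rfloor$;
\item the monodromy group $\Gamma$ of $\V$ on $Y^*$ is neat. In particular, its quasi-unipotent elements are unipotent.
\end{itemize}
Fix $a>0$ such that $a$ times each component of $\lfloor B\rfloor$ is Cartier. The next lemma says that the singularities of $Y$ do not contribute to the monodromy.

\begin{Lem}\label{local}
Let $B_1,\dots,B_k$ $(k\ge0)$ be the components of $\lfloor B\rfloor$ through a point $y$. Let $U$ be a small conical neighborhood of $y$, and let $f_i$ be an equation of $aB_i$ on $U$. There are commuting nilpotent flat endomorphisms $N_i$ of $\V_\Q|_{U\cap Y^*}$ such that the monodromy along any loop $\gamma$ in $U\cap Y^*$ is
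$$\tau(\gamma)=\exp\Bigl(\frac1a\sum_iw_i(\gamma)N_i\Bigr),$$
where $w_i(\gamma)$ is the winding number of $f_i$ along $\gamma$.
\end{Lem}

\begin{proof}
Each $B_i$ is normal, so the small loops around $B_i$ in $U\cap Y^*$ are all conjugate. Let $\tau_i$ be the monodromy of one of them. We claim that $\tau_i$ is central in $\Gamma_y:=\tau(\pi_1(U\cap Y^*))$.

It suffices to check this modulo every integer $\ell>0$. Let $p\colon Y_\ell\to Y$ be the normal Galois cover defined by $\V/\ell\V$. It is \'etale over $Y^*$; let $e_j$ be its ramification index over $B_j$. Near $y$ we have
$$K_{Y_\ell}+p^{-1}(B_i)_{\rm red}=p^*\Bigl(K_Y+B_i+\sum_{j\ne i}\bigl(1-\tfrac1{e_j}\bigr)B_j\Bigr).$$
The pair on the right is plt, hence so is the pair on the left, and $p^{-1}(B_i)_{\rm red}$ is normal \cite[5.20, 5.51]{KM}. The reduction of $\Gamma_y$ modulo $\ell$ is the stabilizer of a point $y'$ over $y$. It therefore preserves the unique component of $p^{-1}(B_i)$ through $y'$. The inertia group of this component is generated by $\tau_i$. It acts faithfully on the normal line at a general point, by a character which is invariant under conjugation by the stabilizer. This proves the claim.

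By neatness $\tau_i$ is unipotent. By the claim, the $N_i:=\log\tau_i$ are flat and commute, and
$$\tau'(\gamma):=\tau(\gamma)\exp\Bigl(-\frac1a\sum_iw_i(\gamma)N_i\Bigr)$$
is a representation. It kills the loops around the $B_i$, so it factors through $\pi_1(U^{\rm reg})$. Since $Y$ is klt, this group is finite by \cite{Bra}. Thus $\tau(\gamma)$ is quasi-unipotent, hence unipotent. Then $\tau'(\gamma)$ is unipotent and of finite order, so it is the identity.
\end{proof}

An {\it open stratum} of $(Y,B)$ is obtained from a component of an intersection $B_1\cap\dots\cap B_k$ of components of $\lfloor B\rfloor$ by removing the other components of $\lfloor B\rfloor$. It has codimension $k$. We allow $k=0$, which gives $Y\setminus\lfloor B\rfloor$.

\begin{Prop}\label{lines}
If $\varphi\colon\A^1\to Y$ is a morphism with image in an open stratum, then $\mu\circ\varphi$ is constant.
\end{Prop}

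\begin{proof}
Let $B_1,\dots,B_k$ be the components containing the stratum. Let $A\subset Y\times\A^1$ be the graph of $\varphi$. We pull everything back to $Y\times\A^1$ without changing notation.

\smallskip\noindent{\it Step 1: equations along $A$.}
Embed $Y$ in a projective space with coordinates $x_j$, and write $\varphi=(\varphi_j(z))_j$ with coprime polynomials $\varphi_j$. Choose polynomials $b_j$ with $\sum b_j\varphi_j=1$. Then $\sum b_j(z)x_j\ne0$ defines an affine neighborhood of $A$. Each line bundle $\OO(-aB_i)$ has a generator on $A\simeq\A^1$, which extends to a section on this neighborhood. So there are a Zariski open set $O\supset A$ and regular functions $f_i$ on $O$ with ${\rm div}(f_i)=aB_i$.

\smallskip\noindent{\it Step 2: untwisting.}
The germs $N_i$ of Lemma \ref{local} are characterized as the logarithms of the monodromy around $B_i$. Hence they glue on an analytic neighborhood $\mathcal U\subset O$ of $A$. On $\mathcal U\cap Y^*$, consider the local system
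$$\V':=\exp\Bigl(-\sum_i\frac{\log f_i}{2\pi\sqrt{-1}\,a}N_i\Bigr)\V_\C\subset\V\otimes\OO .$$
By Lemma \ref{local}, it has trivial monodromy near every point of $A$. As $Y$ is normal, its direct image to $\mathcal U$ is a local system after shrinking $\mathcal U$. Its restriction $\V'|_A$ is constant, because $A$ is simply connected.

\smallskip\noindent{\it Step 3: a test surface.}
Let $O^o\subset O$ be the dense open subset lying over $Y^*\cap\mu^{-1}(S^o)$. Suppose that $k\ge1$. Put $f=(f_1,\dots,f_k)\colon O\to\A^k$, and take a general $c\in(\C^*)^k$. Let $R$ be a component of $f^{-1}(\C c)$ containing $A$. It has codimension at most $k-1$ in $O$. On the other hand, $f^{-1}(0)$ has codimension $k$, and by the generality of $c$ the set $f^{-1}(\C^*c)\setminus O^o$ has codimension at least $k$. So $R$ meets $O^o$, and $f_i|_R=c_iu$ for a function $u\ne0$ vanishing on $A$. If $k=0$, take $R=O$ and any function $u\ne0$ vanishing on $A$.

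Apply $(*)$ to obtain $T\to R$ with $f_i=c_it^e$. By Lemma \ref{local}, the monodromy around $C$ is $e^N$ with $N=\frac ea\sum N_i$, so $T\to S$ is a test surface. The constants $c_i$ contribute only a flat automorphism of $\V_\C$. Hence the pullback of $\V'$ to $T$ is exactly the local system of Definition \ref{test}. Thus $\psi_t\V$ is the pullback of $\V'|_A$, and it is a constant local system.

\smallskip
Now $\psi_t\V$, with the limit Hodge filtration and the monodromy weight filtration, is an admissible variation of mixed Hodge structure on the algebraic curve $C$. Indeed, nearby cycles preserve mixed Hodge modules, and smooth mixed Hodge modules are admissible variations \cite[Theorem 3.27]{Sai}. By the theorem of the fixed part \cite[(4.19)]{SZ}, an admissible variation with constant local system is constant. So the test surface is stationary. Since $C$ dominates $A$, Theorem \ref{torelli} shows that $\mu\circ\varphi$ is constant.
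\end{proof}

\begin{proof}[Proof of Theorem \ref{log.min}]
Let $p\colon Y'\to Y$ be the normal Galois cover defined by $\V/3\V$. The monodromy group on $Y'$ is neat. If $m_P<\infty$, the ramification index over $P$ equals $m_P$ by Lemma \ref{V.lem}, and the local monodromy upstairs is trivial. Write $K_{Y'}+B'=p^*(K_Y+B)$. If $P$ has coefficient $b$ and ramification index $e$, the coefficient upstairs is $1-e(1-b)$. Since $B\ge\Bm_Y$, this is nonnegative, and it equals $1$ when $m_P=\infty$. So $(Y',B')$ is an lc pair. We replace $(Y,B)$ by a $\Q$-factorial crepant dlt modification of $(Y',B')$. Its exceptional divisors have coefficient $1$, so the assumptions of this subsection hold. Neither assertion is affected by this replacement.

Suppose that $K_Y+B$ is not nef. By \cite[Theorem 1.2]{Sva}, there is a non-constant morphism from $\A^1$ to an open stratum such that the closure of its image has negative $(K_Y+B)$-degree. Proposition \ref{lines} shows that $\mu$ contracts this curve. Hence $K_Y+B$ is not nef over $S$, which proves (1).

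For (2), we first check that the period map of $\V$ is generically immersive. Its fibers are algebraic \cite{CDK}. So otherwise there would be a smooth algebraic curve $C\subset S^o$ along which the Hodge filtration is flat, and $C\times\A^1$ would contradict Theorem \ref{torelli}. Now take a log resolution $\tilde Y\to Y$. Let $\tilde E$ be the strict transform of $\lfloor B\rfloor$ plus the reduced exceptional divisor. Then $\V$ extends to $\tilde Y\setminus\tilde E$ with generically immersive period map, so $K_{\tilde Y}+\tilde E$ is big by \cite{Zuo}. Hence $K_Y+\lfloor B\rfloor$ and $K_Y+B$ are big.
\end{proof}

\section{Semitoricity of weak K-moduli}\label{tor.sec}

\subsection{Statements}

In this section $S$ need not be projective. Let $M=\Gamma\backslash\DD$ be an arithmetic quotient of a bounded symmetric domain. For a normal compactification of $M$, the {\it natural boundary} is the sum of the divisors outside $M$ and of $\sum(1-1/d_i)\overline{R_i}$. Here the $R_i$ are the branch divisors of $\DD\to M$, with branch degrees $d_i$.

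\begin{Thm}\label{semitoric}
Suppose there is a birational map $M\dashrightarrow S$ such that, over a dense Zariski open subset of $M$,
\begin{enumerate}
\item $\wp$ is single-valued on $\DD$;
\item the curvature of the Hodge metric on $\lambda$, that is, the Weil-Petersson form, is a positive multiple of the Bergman form.
\end{enumerate}
Then, for some toroidal compactification $\overline M^\Sigma$, the induced birational maps
$$\overline M^\Sigma\longrightarrow S\longrightarrow\overline M^{\rm SBB}$$
are morphisms. With its natural boundary $B$, the pair $(S,B)$ is lc, and $K_S+B$ is the pullback of an ample $\Q$-divisor on $\overline M^{\rm SBB}$.
\end{Thm}

\begin{Rem}\label{conj.rem}
For polarized abelian varieties the birational map is classical. For irreducible holomorphic symplectic manifolds it is given by the Torelli theorem \cite{Ver,Mar}. Conditions (1) and (2) hold because $\C\omega$ is $\det H^{1,0}$, respectively a power of $H^{2,0}$. This gives Theorem \ref{intro.2}. The same applies to Enriques manifolds, through their symplectic covers, whenever the period map identifies their moduli birationally with an arithmetic quotient. This is known for Enriques surfaces, and is presupposed by the statement of \cite[Conjecture 4.1]{Od22}.

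We call a normal compactification {\it semitoric} if it lies between a toroidal one and $\overline M^{\rm SBB}$. For orthogonal type this is equivalent to Looijenga's definition by semifans, by \cite{AE} (Theorem 7.18 of the second arXiv version). We do not discuss semifans for other types.
\end{Rem}

\subsection{Extension over toroidal modifications}

The following holds for any normal weak K-moduli. The idea of passing to divisorial strata appears, for K3 surfaces, in Odaka's account of \cite{AE} in \cite[\S2]{Od22}. Theorem \ref{torelli} replaces the Kulikov models used there.

\begin{Prop}\label{extend}
Let $Y$ be a smooth variety with an snc divisor $E$. Let $\mu\colon Y\dashrightarrow S$ be dominant, with $m_P=1$ for all $P\not\subset E$. Then $\mu$ becomes a morphism on a toroidal modification of $(Y,E)$.
\end{Prop}

\begin{proof}
Let $R\subset Y\times S$ be the closure of the graph. By Zariski's main theorem, $\mu$ is defined at $y$ if and only if the fiber $R_y$ is finite.

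\smallskip\noindent{\it Step 1: $\mu$ is defined outside ${\rm Sing}(E)$.}
Suppose that $y\notin{\rm Sing}(E)$ and that $R_y$ contains a curve $A$. If $y\in E$, take local coordinates $(u,x_2,\dots)$ with $E=(u=0)$. Choose $a$ such that the $a$-th power of the monodromy around $E$ is unipotent, say $e^N$. By the nilpotent orbit theorem \cite{Sch}, the Hodge filtration, written in a flat frame of $\exp(-\frac{\log u}{2\pi\sqrt{-1}\,a}N)\V_\C$, is a holomorphic function of $(u^{1/a},x_2,\dots)$. Apply $(*)$ to $R$, $A$ and $u$, with $a\mid e$. Since $C$ maps to the single point $y$, the resulting test surface is stationary. If $y\notin E$, the same holds for any $u\neq0$ vanishing at $y$, as $\V$ extends across $y$. In both cases $A$ is not contracted in $S$, which contradicts Theorem \ref{torelli}.

\smallskip\noindent{\it Step 2: reduction to the case where $\mu$ is defined at the generic point of every stratum.}
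Take an ideal $I\subset\OO_Y$ whose blow-up resolves $\mu$. On the cone complex of monomial valuations of $(Y,E)$, the function $v\mapsto v(I)$ is rational piecewise linear. Replace $Y$ by the modification given by a regular subdivision on whose cones this function is linear. At the generic point of a stratum $x_1=\dots=x_k=0$, put $b_i={\rm ord}_{x_i}(I)$. By linearity, the ideal $\prod x_i^{-b_i}\cdot I$ has value zero for the weights $(1,\dots,1)$, so it is the unit ideal. Thus $I$ is principal there, and $\mu$ is defined there.

\smallskip\noindent{\it Step 3: $\mu$ is now a morphism.}
Let $W$ be an open stratum of codimension $k\ge2$, and let $(y,z)\in R$ with $y\in W$. Take an arc in $R$ through $(y,z)$ whose general point lies over the domain of $\mu$ in $Y\setminus E$. Its orders of contact with the components of $E$ span a ray in the interior of the cone of $W$. Take a regular subdivision containing this ray. On the associated modification $Y'$, the ray defines an open stratum $W'$ of codimension one, which is a $\mathbb G_m^{k-1}$-torsor over $W$. The arc lifts to $Y'$ with origin $y'\in W'$.

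By Step 1, $Y'\dashrightarrow S$ is defined along $W'$, and it sends $y'$ to $z$. By Step 2, its restriction to $W'$ is constant on the general fiber of $W'\to W$. So it is torus invariant, and descends to a morphism $W\to S$. This morphism extends the rational map $\mu|_W$, hence does not depend on the arc. Therefore $z$ is determined by $y$, and $R_y$ is a point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{semitoric}]
Take a neat normal subgroup $\Gamma'\subset\Gamma$ of finite index. Let $(Y,E)$ be a smooth projective toroidal compactification of $\Gamma'\backslash\DD$ with snc boundary \cite{AMRT}. By (1), Proposition \ref{extend} applies. After refining the fan, we may assume that $\mu\colon Y\to S$ is a morphism, and that the fan $\Sigma$ is regular, projective and $\Gamma$-admissible. Then $\mu$ descends to a birational morphism $\alpha\colon\overline M^\Sigma=Y/(\Gamma/\Gamma')\to S$.

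Next we descend $\lambda$. The stabilizer of a closed point of $\cS$ acts on the fiber of $\lambda$ through the automorphisms of the corresponding pair. Its identity component acts trivially. Indeed, it acts on each component of the normalization of the pair, and log pluricanonical representations of lc Calabi-Yau pairs are finite \cite[Theorem 1.1]{FG}. The component groups of the stabilizers have bounded order. So a power of $\lambda$ descends to $S$ by \cite[Theorem 10.3]{Alp}, and we regard $\lambda$ as a $\Q$-line bundle on $S$.

We claim that
\begin{equation}\label{prop}
\mu^*\lambda\equiv c\,(K_Y+E)\qquad\text{for some }c>0.
\end{equation}
General complete intersection curves $A\subset Y$ span the space of numerical curve classes, so it suffices to compare degrees on them. Near any point of $A$, after a finite base change, $A\to S$ lifts to $\cS$ and the monodromy is unipotent. In the notation of the proof of Theorem \ref{torelli}, now over a curve, a local generator of $\lambda$ gives a form $\omega$ with logarithmic poles. The form $\omega/t$ does not have logarithmic poles, since $X_0$ is reduced. Thus $\omega$ generates the canonical extension of $F^n\HH_\chi$, and its Hodge norm is bounded above and below by powers of $|\log|t||$ \cite[(6.6)]{Sch}. Consequently $\deg(\mu^*\lambda|_A)$ is the integral of the curvature form. Likewise, by \cite{Mum}, $(K_Y+E)\cdot A$ is a fixed positive multiple of the integral of the Bergman form. Now (2) gives \eqref{prop}.

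By \cite[3.4]{Mum} and the ramification formula, $\overline M^\Sigma$ with its natural boundary $B^\Sigma$ is lc, and $K_{\overline M^\Sigma}+B^\Sigma\sim_\Q\beta^*H$. Here $\beta\colon\overline M^\Sigma\to\overline M^{\rm SBB}$ is the natural morphism and $H$ is ample. By \eqref{prop}, every curve contracted by $\alpha$ is contracted by $\beta$. As $S$ is normal, $\beta=\beta'\circ\alpha$ for a morphism $\beta'$. Pushing forward by $\alpha$ gives $K_S+B\sim_\Q\beta'^*H$. Hence $\alpha$ is crepant and $(S,B)$ is lc.
\end{proof}

\appendix
\section{Necessity of the assumptions}\label{Appendix}

\subsection{The boundary coefficients}

In Theorem \ref{semitoric}, only the divisors at infinity have coefficient $1$. For threefolds, divisors of fibers with canonical singularities have to be counted as well.

\begin{Ex}
The Dwork pencil $\sum_{i=0}^4x_i^5=5\psi x_0\cdots x_4$ is a normal weak K-moduli over $S=\PP^1$. Its only non-klt fiber is at $\psi=\infty$, and $K_S+[\infty]$ has degree $-1$. The five nodal fibers have infinite monodromy, so $K_S+\Bm$ has degree $4$.
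\end{Ex}

\begin{Ex}\label{points}
Let $w_1,\dots,w_k\in(0,1)$ be rational numbers with sum $2$ and with $w_i+w_j<1$ for $i\ne j$. Let $S$ be the GIT quotient of $(\PP^1)^k$ for a small general perturbation of these weights. It is smooth and projective, and it is a normal weak K-moduli of the pairs $(\PP^1,\sum w_ip_i)$. Along the divisor $P_{ij}=\{p_i=p_j\}$, the periods have exponents $0$ and $1-w_i-w_j$ \cite{DM}. So $m_{P_{ij}}$ is the denominator of $1-w_i-w_j$.

Suppose that $\{1,\dots,k\}=I\sqcup J$ with $\sum_Iw_i=1$, and that the perturbation allows the points $p_i$ $(i\in I)$ to coincide. They do so along a subvariety $\PP^{|J|-2}\subset S$ with normal bundle $\OO(-1)^{\oplus(|I|-1)}$. For a line $A$ in it, $P_{ij}\cdot A$ is $-1$ if $i,j\in I$, is $1$ if $i,j\in J$, and is $0$ otherwise. Hence
$$\Bigl(K_S+\sum b_{ij}P_{ij}\Bigr)\cdot A=|I|-|J|+\sum_{\{i,j\}\subset J}b_{ij}-\sum_{\{i,j\}\subset I}b_{ij}.$$
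In both of the following cases, $\Bm=\frac23\sum P_{ij}$.
\begin{enumerate}
\item Take $k=6$ and all $w_i=\frac13$. At most three points collide, so $(S,\Bm)$ is lc. We have $(K_S+\Bm)\cdot A=0$. Decreasing the coefficient of a single $P_{ij}$ with $i,j\in J$ destroys nefness.
\item Take $k=10$, $w=(\frac16,\dots,\frac16,\frac12)$ and $I=\{1,\dots,6\}$. Then
$$(K_S+\Bm)\cdot A=2+\tfrac23(6-15)=-4.$$
The pair is not lc along $A$, in agreement with Corollary \ref{main.cor}.
\end{enumerate}
\end{Ex}

\subsection{Calabi-Yau sevenfolds}

We now realize the second case by smooth varieties without boundary, which completes the proof of Theorem \ref{intro.3}. The construction is modeled on that of Sheng-Xu-Zuo \cite{SXZ} for equal weights.

\begin{Prop}
The variety $S$ of Example \ref{points}(2) underlies a Deligne-Mumford normal weak K-moduli with $\mathcal D=0$ and the same $\Bm$, whose general fiber is a smooth Calabi-Yau sevenfold. For a suitable polarization of this family, $S$ is birational to a component of the moduli space of smooth polarized K-trivial varieties.
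\end{Prop}

\begin{proof}
{\it The family.}
Represent the $p_i$ by vectors $v_i\in\C^2$. Consider $\PP^7=\{\sum x_iv_i=0\}\subset\PP^9$ with the hyperplanes $H_i=(x_i=0)$. For $|I'|\ge2$, the $H_j$ with $j\notin I'$ fail to be transversal exactly when the $p_i$ with $i\in I'$ coincide. The blow-up of their intersection then has log discrepancy $1-\sum_{I'}w_i\ge0$ with respect to $\sum(1-w_i)H_i$. So $(\PP^7,\sum(1-w_i)H_i)$ is an lc Calabi-Yau pair, with distinct $H_i$, at every point of $S$. Let $X\to\PP^7$ be the normalization of $y^6=x_1\cdots x_9x_{10}^3$. This cover is crepant and $K_X\sim0$. These covers form a Calabi-Yau family $\X$ over a $\mu_6$-gerbe $\cS\to S$.

Outside $\bigcup P_{ij}$, the singularities of $X$ are toroidal. They are modeled on the faces of the lattice simplex
$$\{a\in\R^{10}_{\ge0}\mid a_1+\dots+a_9+3a_{10}=6\}.$$
This is a Nakajima polytope, so it has a regular unimodular triangulation \cite{DHZ}. We obtain projective crepant resolutions $\tilde X\to X$. Since $\X$ is klt, they extend by \cite{BCHM} to a projective crepant morphism $\tilde\X\to\X$: extract the same divisors, and take the ample model over $\X$ of a relatively ample exceptional divisor on the resolutions. After small modifications, we may assume that every exceptional divisor is $\Q$-Cartier. As $\cS$ is smooth, the criterion recalled in \S\ref{prep.sec} shows that $\tilde\X\to\cS$ is locally stable.

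{\it Effectivity and monodromy.}
Let $d_j$ be the sum of the fractional parts of the $jw_i$, so that $(d_0,\dots,d_5)=(0,2,3,5,6,8)$. Both total spaces have rational singularities. By base change, for every fiber the derived direct image of $\OO_{\tilde X}$ on $\PP^7$ is $\bigoplus_j\OO(-d_j)$. Thus $H^i(\OO_{\tilde X})=0$ for $0<i<7$, and ${\rm Pic}(\tilde X)$ is countable. The pullback $h$ of $\OO(1)$ recovers $\tilde X\to X\to\PP^7$ by its complete linear system, and hence the arrangement. This gives effectivity.

Along $P_{ij}=(u=0)$, the other eight hyperplanes become concurrent. The integral of $\omega$ over the simplex they bound has exponent $7+\sum_{l\ne i,j}(w_l-1)=1-w_i-w_j$ in $u$. By the Picard-Lefschetz formula, the monodromy on $\HH_\chi$ is the corresponding complex reflection. So $\Bm$ is unchanged.

{\it Deformations.}
Take a general fiber. The singular locus of $X$ lies over $H_1\cup\dots\cup H_9$, where the cover is totally ramified. Its strata are thus complements of hyperplane arrangements, and their preimages in $\tilde X$ are unions of torus bundles. Comparing Hodge-Deligne polynomials gives $h^{6,1}(\tilde X)=h^{6,1}(X)$. Let $H^{(j)}$ be the union of the $H_i$ with $jw_i\notin\Z$, and let $k_j$ be their number. By \cite[\S3]{EV},
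$$H^{p,q}(X)=\bigoplus_{j=0}^5H^q\bigl(\PP^7,\Omega^p(\log H^{(j)})(-d_j)\bigr).$$
For $(p,q)=(6,1)$, the term $j=0$ vanishes. For $j=1,\dots,5$, the sheaf is $T(-\log H^{(j)})(k_j-8-d_j)$, and the twists are $0,-2,-3,-5,-6$. The exact sequences
$$0\to T(-\log H^{(j)})\to\OO^{\oplus(k_j-1)}\to\OO(1)^{\oplus(k_j-8)}\to0$$
show that only $j=1$ contributes, with dimension $16-9=7$. Hence $h^1(T_{\tilde X})=7=\dim S$. The dual sequences give $b_2(X)=1$, so $H^2(\tilde X,\Q)$ is spanned by $h$ and the exceptional divisors.

{\it The polarization.}
Take a small ball of classes which are ample on all fibers. Consider the automorphisms of the lattice $H^2(\tilde X,\Z)/{\rm torsion}$ which preserve the intersection form of degree $7$ and fix some class in the ball. By the Hodge index theorem they form a bounded, hence finite, set. So some rational class $L$ in the ball is fixed only by the identity. An isomorphism between general fibers which preserves $L$ then preserves $h$ and every exceptional divisor. It therefore induces an isomorphism of the labeled arrangements. Thus the rational map from $S$ to the moduli space of the $(\tilde X,L)$ is generically injective. Since $h^1(T_{\tilde X})=\dim S$, it is birational onto a component.
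\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[AE]{AE} V.~Alexeev, P.~Engel, Compact moduli of K3 surfaces, Ann. of Math. 198 (2023), 727--789; arXiv:2101.12186.

\bibitem[Alp]{Alp} J.~Alper, Good moduli spaces for Artin stacks, Ann. Inst. Fourier 63 (2013).

\bibitem[AHH]{AHH} J.~Alper, D.~Halpern-Leistner, J.~Heinloth, Existence of moduli spaces for algebraic stacks, Invent. Math. 234 (2023).

\bibitem[Amb]{Amb} F.~Ambro, The moduli b-divisor of an lc-trivial fibration, Compos. Math. 141 (2005).

\bibitem[AMRT]{AMRT} A.~Ash, D.~Mumford, M.~Rapoport, Y.-S.~Tai, Smooth compactifications of locally symmetric varieties, 2nd ed., Cambridge Univ. Press, 2010.

\bibitem[BFMT]{BFMT} B.~Bakker, S.~Filipazzi, M.~Mauri, J.~Tsimerman, Baily-Borel compactifications of period images and the b-semiampleness conjecture, arXiv:2508.19215.

\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. 23 (2010).

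\bibitem[Bra]{Bra} L.~Braun, The local fundamental group of a Kawamata log terminal singularity is finite, Invent. Math. 226 (2021).

\bibitem[CDK]{CDK} E.~Cattani, P.~Deligne, A.~Kaplan, On the locus of Hodge classes, J. Amer. Math. Soc. 8 (1995).

\bibitem[CGT]{CGT} M.~Costantini, D.~Greb, C.~Tamborini, Arakelov inequalities and characterization of totally geodesic ball quotients in $\mathcal A_g$, arXiv:2609.37023.

\bibitem[DHZ]{DHZ} D.~Dais, C.~Haase, G.~Ziegler, All toric local complete intersection singularities admit projective crepant resolutions, Tohoku Math. J. 53 (2001).

\bibitem[Del]{Del} P.~Deligne, Un th\'eor\`eme de finitude pour la monodromie, in Discrete groups in geometry and analysis, Progr. Math. 67, 1987.

\bibitem[DM]{DM} P.~Deligne, G.~D.~Mostow, Monodromy of hypergeometric functions and non-lattice integral monodromy, Publ. Math. IH\'ES 63 (1986).

\bibitem[EV]{EV} H.~Esnault, E.~Viehweg, Lectures on vanishing theorems, Birkh\"auser, 1992.

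\bibitem[Fjn]{Fjn} O.~Fujino, Cone theorem and Mori hyperbolicity, arXiv:2102.11986.

\bibitem[FG]{FG} O.~Fujino, Y.~Gongyo, Log pluricanonical representations and the abundance conjecture, Compos. Math. 150 (2014).

\bibitem[GGR]{GGR} M.~Green, P.~Griffiths, C.~Robles, Natural line bundles on completions of period mappings, arXiv:2102.06310.

\bibitem[IKN]{IKN} L.~Illusie, K.~Kato, C.~Nakayama, Quasi-unipotent logarithmic Riemann-Hilbert correspondences, J. Math. Sci. Univ. Tokyo 12 (2005).

\bibitem[Kau]{Kau} W.~Kaup, Infinitesimale Transformationsgruppen komplexer R\"aume, Math. Ann. 160 (1965).

\bibitem[Kaw]{Kaw} Y.~Kawamata, Minimal models and the Kodaira dimension of algebraic fiber spaces, J. Reine Angew. Math. 363 (1985).

\bibitem[Kol]{Kol} J.~Koll\'ar, Families of varieties of general type, Cambridge Univ. Press, 2023.

\bibitem[KM]{KM} J.~Koll\'ar, S.~Mori, Birational geometry of algebraic varieties, Cambridge Univ. Press, 1998.

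\bibitem[Loo]{Loo} E.~Looijenga, Compactifications defined by arrangements II, Duke Math. J. 119 (2003).

\bibitem[Mar]{Mar} E.~Markman, A survey of Torelli and monodromy results for holomorphic-symplectic varieties, in Complex and differential geometry, Springer, 2011.

\bibitem[Mum]{Mum} D.~Mumford, Hirzebruch's proportionality theorem in the non-compact case, Invent. Math. 42 (1977).

\bibitem[Od21]{Od21} Y.~Odaka, On log minimality of weak K-moduli compactifications of Calabi-Yau varieties, arXiv:2108.03832.

\bibitem[Od22]{Od22} Y.~Odaka, Semi-toric and toroidal compactifications as log minimal models, and applications to weak K-moduli, arXiv:2203.09120.

\bibitem[OX]{OX} Y.~Odaka, C.~Xu, Log-canonical models of singular pairs and its applications, Math. Res. Lett. 19 (2012).

\bibitem[OAI]{OAI} OpenAI, Log abundance in characteristic zero, preprint, 24 September 2026.

\bibitem[Sai]{Sai} M.~Saito, Mixed Hodge modules, Publ. RIMS 26 (1990).

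\bibitem[Sch]{Sch} W.~Schmid, Variation of Hodge structure: the singularities of the period mapping, Invent. Math. 22 (1973).

\bibitem[SXZ]{SXZ} M.~Sheng, J.~Xu, K.~Zuo, Maximal families of Calabi-Yau manifolds with minimal length Yukawa coupling, Commun. Math. Stat. 1 (2013).

\bibitem[Ste]{Ste} J.~Steenbrink, Mixed Hodge structure on the vanishing cohomology, in Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977.

\bibitem[SZ]{SZ} J.~Steenbrink, S.~Zucker, Variation of mixed Hodge structure I, Invent. Math. 80 (1985).

\bibitem[Sva]{Sva} R.~Svaldi, Hyperbolicity for log canonical pairs and the cone theorem, Selecta Math. 25 (2019).

\bibitem[Ver]{Ver} M.~Verbitsky, Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds, Duke Math. J. 162 (2013); erratum, 169 (2020).

\bibitem[Zuo]{Zuo} K.~Zuo, On the negativity of kernels of Kodaira-Spencer maps on Hodge bundles and applications, Asian J. Math. 4 (2000).

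\end{thebibliography}

\end{document}
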